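\documentclass[11pt]{amsart}

\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title{Packing Triangle-Free Graphs up to Shearer's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Skokan and Sudakov discovered that the degree condition in the Bollob\'as--Eldridge--Catlin packing conjecture can be relaxed by a logarithmic factor when one graph is bipartite. Kang, Kim and Zhang extended this to triangle-free graphs and to all degrees. In both papers the upper and lower bounds differ by a very large constant factor.

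We reduce this factor to two. If $\Delta_1$ and $\Delta_2$ are large and $\Delta_1\Delta_2\le(1-\eps)n\log\min\{\Delta_1,\Delta_2\}$, then a triangle-free $n$-vertex graph of maximum degree $\Delta_1$ packs with every $n$-vertex graph of maximum degree $\Delta_2$. With $2+\eps$ in place of $1-\eps$ this fails even for two bipartite graphs, and any constant above $1$ would improve Shearer's bound on the Ramsey number $R(3,k)$. For bipartite graphs whose smaller class may have slightly larger degrees, we prove that $1$ is the exact constant.
\end{abstract}

\maketitle

\section{Introduction}

How large a minimum degree forces a prescribed spanning subgraph? When the subgraph is restricted by its maximum degree, this question is conveniently phrased in terms of packings. Two $n$-vertex graphs $H$ and $G$ \emph{pack} if some bijection $V(H)\to V(G)$ sends no edge to an edge, that is, if the complement of $G$ contains $H$. Suppose that their maximum degrees are at most $\Delta_1$ and $\Delta_2$. Sauer and Spencer~\cite{SauSpe} showed that $2\Delta_1\Delta_2<n$ forces a packing. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Cat} conjectured that $(\Delta_1+1)(\Delta_2+1)\le n+1$ is enough, and Kim and Liu~\cite{KL} recently confirmed this asymptotically. Unions of cliques show that nothing better holds in general.

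Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS} found that bipartite graphs are much easier to pack. For large $\Delta\le0.001n^{1/5}$, they proved that minimum degree $(1-c\frac{\log\Delta}{\Delta})n$ forces all spanning bipartite graphs of maximum degree $\Delta$ when $c=1/500$, but not when $c=164$. They asked whether triangle-free graphs behave similarly. Kang, Kim and Zhang~\cite{KKZ} answered this for all degrees: when one graph is triangle-free, or more generally has neighbourhoods of bounded fractional chromatic number, the critical value of $\Delta_1\Delta_2$ has order $n\log\min\{\Delta_1,\Delta_2\}$. The constants they record for their two bounds are $10^{-5}$ and $10^{10}$.

These results settle the order of magnitude. We show that, for bipartite and triangle-free graphs alike, the leading constant lies between $1$ and $2$ whenever both degrees are large.

\begin{theorem}[upper bound]\label{thm:upper}
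For every $\eps>0$ there is $d_0$ such that the following holds. If $\Delta_1,\Delta_2\ge d_0$ and
\[\Delta_1\Delta_2\le(1-\eps)\,n\log\min\{\Delta_1,\Delta_2\}\,,\]
then every triangle-free $n$-vertex graph of maximum degree at most $\Delta_1$ packs with every $n$-vertex graph of maximum degree at most $\Delta_2$.
\end{theorem}

\begin{theorem}[lower bound]\label{thm:lower}
For every $\eps>0$ there is $d_0$ such that the following holds. If $d_0\le\Delta_1,\Delta_2<n$ and
\[\Delta_1\Delta_2\ge(2+\eps)\,n\log\min\{\Delta_1,\Delta_2\}\,,\]
then there are two bipartite $n$-vertex graphs, of maximum degrees at most $\Delta_1$ and $\Delta_2$, which do not pack.
\end{theorem}

To compare with~\cite{ABSS}, let $\tau(n,\Delta)$ be the least minimum degree that forces all spanning bipartite graphs of maximum degree at most $\Delta$. As $d=\min\{\Delta,n/\Delta\}$ tends to infinity, the theorems give
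\[\Big(1-(2+o(1))\frac{\log d}{\Delta}\Big)n\le\tau(n,\Delta)\le\Big(1-(1-o(1))\frac{\log d}{\Delta}\Big)n\,,\]
and the same bounds hold for triangle-free graphs.

We do not remove the remaining factor of two, and there is a familiar obstacle to raising the constant in Theorem~\ref{thm:upper}. A triangle-free graph with no independent $k$-set has maximum degree below $k$ and does not pack with a $k$-clique plus isolated vertices. So Theorem~\ref{thm:upper} contains Shearer's bound $R(3,k)\le(1+o(1))k^2/\log k$ from~\cite{She83}, and a larger constant would improve it. Packing with disjoint cliques instead shows that triangle-free graphs with maximum degree $\Delta$ and at least $\Delta^2$ vertices have \emph{equitable} colourings with $(1+o(1))\Delta/\log\Delta$ colours. For ordinary colourings this is a theorem of Molloy~\cite{Mol}.

For a slightly different family of bipartite graphs we can close the gap completely.

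\begin{theorem}[sharp constant]\label{thm:sharp}
For every $\eps>0$ there is $d_0$ such that the following holds for $d_0\le\Delta\le\sqrt n$. Consider the $n$-vertex bipartite graphs with classes $X$ and $Y$, where $|X|\le|Y|$, whose degrees are at most $\Delta$ in $Y$ and at most $\Delta\log\Delta$ in $X$. Each of them packs with every $n$-vertex graph of maximum degree at most $(1-\eps)\frac{\log\Delta}{\Delta}n$. This is false with $1+\eps$ in place of $1-\eps$.
\end{theorem}

\subsection*{Outline of the proofs}
As in~\cite{ABSS}, our construction sets a union of random matchings against a blow-up of an expander. We replace their argument with bipartite holes by a first moment count over all assignments of vertices to clusters.

For Theorem~\ref{thm:upper} we cut both vertex sets into small parts and pair these up. It remains to choose a bijection within each pair, avoiding a triangle-free graph of conflicts. Our starting point is Johansson's method~\cite{Joh}, which was brought to packing in~\cite{KKZ}. Every possible placement of a vertex carries a weight. When a placement is selected, the conflicting weights are set to zero, and surviving weights are raised in compensation. We follow~\cite{KKZ} in controlling the weight of lines and boxes, and in selecting according to a doubly stochastic matrix. Weights that become too large must be discarded. On average their logarithms grow at just the rate that the constant $1$ requires. However, in the presence of many $4$-cycles this growth need not be concentrated, and a constant proportion of the weight can be lost.

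We avoid this loss by choosing, at each time, the partial packing and the weights that optimise a single potential. We prove that optimal weights have small codegrees (Lemma~\ref{lem:codeg}), and deduce that the optimum improves with time (Lemma~\ref{lem:time}). Optimising a potential made of an entropy term and an edge term goes back to Davies~\cite{Dav}. Testing the optimum by raising the weights on one set and deleting another is an idea from OpenAI's work on clique-free graphs~\cite{OA1,OA2}. Our potential is instead exponential in the weighted degrees, so that such a perturbation also harms bystanders, and its size has to be chosen with care. To combine many local requirements into one potential we use Shearer's polynomial~\cite{She85}, in the spirit of a rounding argument of Harvey, Srivastava and Vondr\'ak~\cite{HSV}.

The proof of Theorem~\ref{thm:sharp} keeps the plan of~\cite{ABSS}, namely to embed $X$ at random and $Y$ by Hall's theorem, but carries it out in small parts.

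\subsection*{Organisation}
Section~\ref{sec:tools} collects tools and Section~\ref{sec:lower} gives the constructions. Section~\ref{sec:upper} reduces Theorem~\ref{thm:upper} to three lemmas on optimal states, whose proofs occupy Sections~\ref{sec:opt} and~\ref{sec:time}. Section~\ref{sec:sharp} completes the proof of Theorem~\ref{thm:sharp}, and Section~\ref{sec:concl} discusses what remains open.

\section{Notation and tools}\label{sec:tools}

Logarithms are natural, and we assume $0<\eps<1$. Asymptotic notation refers to $d\to\infty$ or $k\to\infty$, and implicit constants may depend on $\eps$. For a vector $w$ we write $w(S)=\sum_{c\in S}w_c$.

A \emph{grid} of order $m$ is a product of two $m$-sets. Its elements are \emph{cells}, its rows and columns are \emph{lines}, and a \emph{box} is a non-empty product $A\times B$ of a set of rows and a set of columns. The box is \emph{critical} if $|A|+|B|=m+1$. At most $2m^{2a}$ critical boxes have $\min\{|A|,|B|\}=a$. A \emph{transversal} of a grid, or of a family of disjoint grids, is a set with exactly one cell in each line. Hall's theorem and the max-flow min-cut theorem give the following.

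\begin{lemma}\label{lem:hall}
In a grid of order $m$, any set of cells meeting every critical box contains a transversal. If non-negative weights satisfy $w(A\times B)\ge|A|+|B|-m$ for every box, then there is a doubly stochastic matrix $\pi\le w$.
\end{lemma}

We use Chernoff's inequality in the following form. If $X$ is a sum of independent random variables with values in $[0,b]$, and $\mu\ge\Exp X$ and $0<\xi\le1$, then
\begin{equation}\label{eq:chernoff}
\Prob\big(|X-\Exp X|\ge\xi\mu\big)\le2\exp\big(-\xi^2\mu/(3b)\big)\,.
\end{equation}
We also use Br\`egman's theorem: the permanent of a $0/1$ matrix with positive row sums $r_i$ is at most $\prod_i(r_i!)^{1/r_i}$. See~\cite{AS} for this and for the Lov\'asz local lemma, of which we need a version for bijections as well as the usual one.

\begin{lemma}\label{lem:perm}
Let $\phi$ be a uniformly random bijection between two $n$-sets. Consider a family of events, each event $E$ being determined by the restriction of $\phi$ to a non-empty set $S_E$ of at most $m$ points. If
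\[\sum_{E\colon x\in S_E}\Prob\big(E\mid\phi(x)=u\big)\le\frac1{8m}\qquad\text{for all $x$ and $u$,}\]
then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Split each $E$ into \emph{atoms}, the events prescribing $\phi$ on $S_E$. Join two atoms if their domains or their images meet. This is a lopsidependency graph~\cite{ES,LS}. The atoms sending $x$ to $u$ have total probability at most $1/(8mn)$, so any atom and its neighbours have total probability at most $1/4$. Hence the lopsided local lemma applies when each atom is assigned twice its probability.
\end{proof}

Let $\cD$ be a graph on a finite set $\cQ$, with maximum degree at most $D\ge1$. For $q\in[0,\infty)^{\cQ}$ and $U\subseteq\cQ$, let $Z_U(q)$ be the sum of $\prod_{Q\in J}(-q_Q)$ over all independent sets $J\subseteq U$. Let $\cS$ be the set of $q$ with $Z_U(q)>0$ for all $U$; it is relatively open. Put $Z(q)=Z_{\cQ}(q)$ for $q\in\cS$, and $Z(q)=0$ otherwise. The next facts are standard in the theory of Shearer's polynomial~\cite{She85,HSV}.

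\begin{lemma}\label{lem:shearer}
The function $Z$ is continuous and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all $q_Q\le1/(e(D+1))$, then $q\in\cS$. If $q\in\cS$, then all $q_Q<1$.
\item Let $q\in\cS$ and $\zeta_Q=-\frac{\partial Z}{\partial q_Q}(q)$. Then $\zeta_Q>0$, and if $q'\ge0$ agrees with $q$ outside a clique of $\cD$, then $Z(q')\ge Z(q)-\sum_Q\zeta_Q(q'_Q-q_Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in U$ we have $Z_U=Z_{U-Q}-q_QZ_{U\setminus N[Q]}$, where $N[Q]$ is the closed neighbourhood. So $Z_U\ge Z_{\cQ}$ on $\cS$ and on its closure. Consequently $Z_{\cQ}$ vanishes on the relative boundary of $\cS$, and $Z$ is continuous.

For (a), we show $Z_U\ge\frac D{D+1}Z_{U-Q}>0$ by induction on $|U|$. The induction hypothesis gives $Z_{U\setminus N[Q]}\le(1+1/D)^DZ_{U-Q}\le eZ_{U-Q}$, and the recursion completes the step. The second assertion holds as $Z_{\{Q\}}=1-q_Q$.

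For (b), we have $\zeta_Q=Z_{\cQ\setminus N[Q]}(q)>0$. An independent set meets a clique at most once, so $Z_{\cQ}$ is affine on the segment from $q$ to $q'$, and the claimed lower bound equals $Z_{\cQ}(q')$. If this is positive, the segment avoids the boundary of $\cS$ and so $q'\in\cS$. Otherwise there is nothing to prove.
\end{proof}

\section{A lower bound construction}\label{sec:lower}

Theorem~\ref{thm:lower} is the case $K=1$, $d=\min\{\Delta_1,\Delta_2\}$ of the next lemma. The negative part of Theorem~\ref{thm:sharp} follows by taking $K=\lceil2/\eps\rceil$ and $d=\Delta$, and replacing $\eps$ by $\eps/2$.

\begin{lemma}\label{lem:lower}
Fix $\eps>0$ and a positive integer $K$. Let $d$ be large, $n>d$ and $p=(1+\frac1K+\eps)\frac{\log d}d$. There are bipartite $n$-vertex graphs $H$ and $G$ which do not pack, such that $\Delta(G)\le pn$ and $H$ has classes $X$ and $Y$, where $|X|\le|Y|$, with degrees at most $Kd$ in $X$ and at most $d$ in $Y$.
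\end{lemma}

\begin{proof}
Put $b=\lceil n/(d\log d)\rceil$, $m=\lfloor n/(2b)\rfloor$ and $q=2pm$. Then $d/2\le m\le d\log d$, $2mb=(1-o(1))n$ and $q\to\infty$. Take a random bipartite graph with two classes of size $m$ and edge probability $2p(1-q^{-1/4})$, and delete all edges at vertices of degree above $q$. In expectation $o(qm)$ edges are deleted. Apply~\eqref{eq:chernoff} with $\mu=qm$ and $\xi=q^{-1/4}$ to each of the $4^m$ pairs $S,T$ of subsets of opposite classes. We obtain a graph $F$ with $\Delta(F)\le q$ and $e_F(S,T)\ge2p|S||T|-o(qm)$ for all these pairs.

Form $G$ by blowing up each vertex of $F$ to a cluster of size $b$ and adding $n-2mb$ isolated vertices. Then $\Delta(G)\le pn$. Averaging over the choice of one vertex from each cluster shows that $e_G(S,T)\ge2p|S||T|-o(pn^2)$ for arbitrary subsets $S,T$ of opposite sides. Suppose that $U$ and $V$ are disjoint and cover all but at most $K$ vertices, and that $U$ has $u_1$ and $u_2$ vertices in the two sides. Since $4u_1u_2\le(u_1+u_2)^2$,
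\begin{equation}\label{eq:cut}
e_G(U,V)\ge2p\big(u_1(\tfrac n2-u_2)+u_2(\tfrac n2-u_1)\big)-o(pn^2)\ge p|U||V|-o(pn^2)\,.
\end{equation}

Take disjoint sets $X,Y_1,\dots,Y_K$ of size $N=\lfloor n/(K+1)\rfloor$ in an $n$-set, and let $Y$ be the complement of $X$. Form $H$ by placing $d$ independent uniformly random perfect matchings between $X$ and each $Y_i$. Fix a bijection $\phi\colon V(H)\to V(G)$. For $x\in X$, let $r_{x,i}\le pn=o(N)$ count the $y\in Y_i$ with $\phi(x)\phi(y)\in E(G)$. By Stirling's formula, $\frac{\log j!}j-\frac{\log(j-1)!}{j-1}=\frac{1+o(1)}j$. So by Br\`egman's theorem, a random perfect matching between $X$ and $Y_i$ has no edge mapped into $G$ with probability at most $\exp(-(1-o(1))\sum_xr_{x,i}/N)$. By~\eqref{eq:cut} we have $\sum_{x,i}r_{x,i}\ge(1-o(1))pKN^2$. Thus $\phi$ is a packing with probability at most
\[\exp\big(-(1-o(1))dpKN\big)\le\exp\big(-(1+\eps/3)n\log d\big)\,.\]
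Whether $\phi$ is a packing depends only on which cluster, if any, receives each vertex. There are at most $(2m+1)^n=\exp((1+o(1))n\log d)$ such assignments, so some choice of $H$ does not pack with $G$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We shall deduce Theorem~\ref{thm:upper} from the following statement about grids.

\begin{lemma}[main lemma]\label{lem:main}
Let $k$ be large in terms of $\eps$. Let $\cQ$ be a finite family of disjoint grids, each of order $k$ or $k+1$, and let $\Gamma$ be a triangle-free graph on their cells with $\Delta(\Gamma)\le(1-\eps)k\log k$. Suppose that each cell has no neighbour in its own grid and at most $\log^3k$ neighbours in any other grid. Then $\cQ$ has a transversal which is independent in $\Gamma$.
\end{lemma}

The grids will come from the next lemma.

\begin{lemma}\label{lem:partition}
Let $d$ be large, $k=\lceil d^{1-\eps/4}\rceil$ and $s=\lceil\log d\rceil$. Suppose that $\Delta(H)\le d\log d$ and that $Y\subseteq V(H)$ has at least $d^2/\log d$ vertices. Then $Y$ has a partition into independent sets of size $k$ or $k+1$ such that no vertex of $H$ has $s$ neighbours in one part.
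\end{lemma}

\begin{proof}
As $|Y|\ge k^2$, some partition of $Y$ has the required sizes. Permute it at random. Given the position of one vertex, $j$ other specified vertices all join its part with probability at most $(k/(|Y|-1))^j$, and $\Delta(H)k/(|Y|-1)\le d^{-\eps/5}$. For each edge inside $Y$, and each $s$-subset of $Y$ with a common neighbour, consider the event that it lies in one part. The sum in Lemma~\ref{lem:perm} is at most $d^{-\eps/5}+\Delta(H)d^{-\eps(s-1)/5}\le1/(8s)$, so all these events can be avoided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\min\{\Delta_1,\Delta_2\}$ and $p=(1-\eps)\frac{\log d}d$. Name the graphs so that $\Delta(H)\le d$ and $\Delta(G)\le pn$; either of them may be the triangle-free one. Since $d\le pn$, we have $n\ge d^2/\log d$. Take $k$, $s$ and a partition of $V(H)$ from Lemma~\ref{lem:partition}, and let $P(x)$ be the part containing $x$.

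Let $\phi\colon V(H)\to V(G)$ be a uniformly random bijection. For $x'\in P(x)$, let $E_{x,x'}$ be the event that one of the numbers
\[\big|N_G(\phi(x'))\cap\phi(P(y))\big|\,,\qquad y\in N_H(x)\,,\]
exceeds $s$, or that their sum exceeds $(1+\eps/4)pdk$. This event depends on the images of at most $d(k+1)+1$ vertices, a number which is below $d^2$ and is $o(n)$. Each vertex is relevant to at most $d^3$ events.

Condition on $\phi(x')$ and on the image of any one further vertex, and expose the other relevant images in turn. Each falls in $N_G(\phi(x'))$ with conditional probability at most $(1+o(1))p$, so these trials are dominated by independent ones. Each vertex contributes at most $s$ to the sum. By~\eqref{eq:chernoff}, the conditional probability of $E_{x,x'}$ is at most $d(2pk)^s+e^{-\Omega(k)}\le d^{-6}$. By Lemma~\ref{lem:perm} we can fix $\phi$ avoiding all these events.

Let $\cQ$ consist of the grids $P\times\phi(P)$, and join $(x,u)$ to $(y,v)$ in $\Gamma$ if $xy\in E(H)$ and $uv\in E(G)$. A triangle of $\Gamma$ would give triangles in both $H$ and $G$. A cell has no neighbour in its own grid and at most $s^2\le\log^3k$ in any other, and
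\[\Delta(\Gamma)\le(1+\eps/4)(1-\eps)k\log d\le(1-\eps/2)k\log k\,.\]
Lemma~\ref{lem:main}, applied with $\eps/2$, gives an independent transversal, and this is a packing.
\end{proof}

We now describe the optimisation problem behind Lemma~\ref{lem:main}. Until the end of Section~\ref{sec:time}, neighbourhoods are taken in $\Gamma$.

\begin{setup}\label{setup}
Let $\eps,k,\cQ,\Gamma$ be as in Lemma~\ref{lem:main}, and put
\[\eta=\frac\eps{20},\quad\Lambda=\log k,\quad T=3\log\Lambda,\quad\theta=\frac{\log(1/\eta)}{\eta\Lambda},\quad\rho=k^{-\eta},\quad\lambda=k^{2\eta},\quad\kappa=k^{-6\eta}.\]
For a \emph{time} $t\in[0,T]$ let $\beta=1+4\eta+\eta e^t$. Note that $\theta\Lambda$ is a constant, that $\beta,e^t\le\Lambda^3$, and that $\Lambda^{O(1)}\lambda\kappa=o(\rho)$.

A \emph{state} is a pair $(I,w)$. Here $I$ is an independent set of $\Gamma$ with at most one cell in each line, and a line missing $I$ is called \emph{free}. The vector $w$ gives each cell $c$ a weight $w_c\in[0,1]$, and $c$ is \emph{live} if $w_c>0$. We require every live cell to lie in two free lines and have no neighbour in $I$. Set
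\[Y_c=\log(1+ke^{-t}w_c)+\beta w(N(c))-(1-\eps/2)\Lambda-t\sqrt\Lambda\qquad\text{and}\qquad f_c=e^{\theta Y_c}\,.\]
Each grid $Q$ has the following \emph{tests}. A test is a function $\Phi$ of the time and the state, with a \emph{size} $a$.
\begin{enumerate}[label=(T\arabic*)]
\item For each free line $\ell$ of $Q$, the test $\Phi=1-\eta-\sum_{c\in\ell}w_c(1-f_c)$, of size $1$.
\item For each line $S$ of $Q$, the test $\Phi=e^{-t}w(S)-|S|/k$, of size $1$. For each box $S=A\times B$ of $Q$, the test given by the same formula, of size $\max\{|A|,|B|\}$.
\item The test $\Phi=e^tm_Q/(k+1)-1$, of size $1$, where $m_Q$ is the number of free rows of $Q$.
\end{enumerate}
Summing over the tests of $Q$, put
\[q_Q=\sum_\Phi\exp\big(\lambda(\Phi-a\rho(1+t))\big)\,.\]

Call two grids \emph{adjacent} if $\Gamma$ has an edge between them. Each grid is adjacent to at most $k^4$ others, and distances between grids refer to this adjacency. Let $\cD$ join grids at distance at most $6$, so that $\Delta(\cD)\le k^{25}$, and let $Z$ be as in Lemma~\ref{lem:shearer}. Let $Z^*(t)$ be the maximum of $Z(q)$ over all states at time $t$. By compactness, the maximum exists and is continuous in $t$. If $Z^*(t)>0$, a state attaining it is \emph{optimal at time $t$}.
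\end{setup}

The next three lemmas assume this setup.

\begin{lemma}[optimal states]\label{lem:opt}
An optimal state at any time $t\in[0,T]$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every live cell $c$ has $f_c\le1$, $\beta w(N(c))\le\Lambda$ and $w_c\le\kappa$, and $w(N(c)\cap Q)\le\kappa$ for each grid $Q$.
\item If $A$ and $B$ are sets of free rows and free columns of $Q$ with $|A|+|B|>m_Q$, then $w(A\times B)\ge(1-3\eta)|A||B|/m_Q$.
\end{enumerate}
\end{lemma}

\begin{lemma}[codegrees]\label{lem:codeg}
In an optimal state, put $x=\beta w$. Then every live cell $c$ satisfies
\[\sum_zx_z\,x\big(N(c)\cap N(z)\big)^2\le3\Lambda\log^4\Lambda\,.\]
\end{lemma}

The degree bound in Lemma~\ref{lem:opt} would only give $\Lambda^3$ here. The saving is what makes the next lemma true.

\begin{lemma}[advancing the time]\label{lem:time}
If $t<T$ and $Z^*(t)>0$, then $Z^*(t+h)>Z^*(t)$ for all sufficiently small $h>0$.
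\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
At time $0$ take $I=\emptyset$ and all weights equal to $1/k$. Then
\[Y_c\le\log2+(1+\eps/4)(1-\eps)\Lambda-(1-\eps/2)\Lambda\le-\eta\Lambda\,,\]
so $f_c\le\eta$ and every test has $\Phi\le0$. A grid has at most $k^{3a}$ tests of size $a$, so $q_Q\le\sum_{a\ge1}k^{3a}e^{-ak^\eta}\le k^{-26}$. Lemma~\ref{lem:shearer}(a) gives $Z^*(0)>0$. By Lemma~\ref{lem:time}, the maximum of $Z^*$ on $[0,T]$ is attained at $T$. Hence there is an optimal state $(I,w)$ at time $T$.

Now $\beta\ge\eta\Lambda^3$, so live cells have $w(N(c))=O(\Lambda^{-2})$. Mark each cell $c$ independently with probability $\Lambda^{3/2}w_c$, and \emph{keep} the marked cells with no marked neighbour. Fix $Q$, and let $S=A\times B$ be a critical box of the subgrid formed by its free lines. With $a=\min\{|A|,|B|\}$, Lemma~\ref{lem:opt}(b) gives $w(S)\ge a/3$.

The cells of $S$ with a marked neighbour have total weight at most $\sum_{z\text{ marked}}w(S\cap N(z))$. This is a sum of independent terms in $[0,\kappa]$ with mean $o(w(S))$. By~\eqref{eq:chernoff} it exceeds $w(S)/2$ with probability at most $2e^{-w(S)/(12\kappa)}$. Which cells of $S$ have a marked neighbour depends only on marks outside $Q$. So $S$ contains no kept cell with probability at most
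\[2e^{-w(S)/(12\kappa)}+e^{-\Lambda^{3/2}w(S)/2}\le3e^{-a\Lambda^{3/2}/6}\,.\]
By Lemma~\ref{lem:hall} and a union bound, the kept cells contain a transversal of this subgrid except with probability at most $k^{-9}$. This event depends only on marks in $Q$ and adjacent grids, so it is mutually independent of all but at most $2k^8$ of the corresponding events for other grids. By the local lemma, some outcome gives a kept transversal in every subgrid. Together with $I$, these form an independent transversal of $\cQ$.
\end{proof}

\section{The structure of optimal states}\label{sec:opt}

In this section and the next, fix a time $t$ and an optimal state $(I,w)$. Take the numbers $\zeta_Q$ of Lemma~\ref{lem:shearer}(b) at this state and regard them as constants. Consider the function
\[\Psi=\sum_Q\zeta_Qq_Q\]
of the time and the state. Call a change of state \emph{local} if it only alters cells in grids within distance $2$ of some one grid. Such a change alters $q$ only on a clique of $\cD$. By optimality and Lemma~\ref{lem:shearer}(b),
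\begin{equation}\label{eq:local}
\text{no local change decreases $\Psi$.}
\end{equation}
Since all $q_Q<1$, every test satisfies
\begin{equation}\label{eq:tests}
\Phi<a\rho(1+t)\,.
\end{equation}
In particular $e^{-t}w(S)\le3a$ for the sets in (T2).

For a test $\Phi$ of $Q$, let $\gamma_\Phi=\lambda\zeta_Q\exp(\lambda(\Phi-a\rho(1+t)))$, evaluated at our state. If a change of state alters $\Phi$ by an amount not exceeding a real number $\delta$, where $|\delta|\le1/\lambda$, then the term of $\Phi$ in $\Psi$ changes by at most
\begin{equation}\label{eq:second}
\gamma_\Phi(\delta+\lambda\delta^2)\,.
\end{equation}

From now on we ignore cells that are not live, so that sums and neighbourhoods range over live cells only. For a live cell $c$, let $\gamma_c$ be the sum of $\gamma_\Phi$ over the tests (T1) of its two lines. Let $\alpha_c$ be $e^{-t}$ times the sum of $\gamma_\Phi$ over the tests (T2) with $c\in S$. Put
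\[x_c=\beta w_c\,,\qquad\mu_c=\gamma_cf_c\,,\qquad\xi_c=\frac{ke^{-t}w_c}{1+ke^{-t}w_c}\,,\qquad M=\frac{e^{\theta\Lambda}}\theta=\Theta(\Lambda)\,.\]
Differentiation gives
\begin{equation}\label{eq:grad}
\frac{\partial\Psi}{\partial w_c}=\alpha_c-\gamma_c+\mu_c(1+\theta\xi_c)+\theta\sum_{u\in N(c)}\mu_ux_u\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Decreasing a positive weight is a local change, so~\eqref{eq:grad} is at most $0$. Hence $f_c\le1$, that is,
\[\log(1+ke^{-t}w_c)+\beta w(N(c))\le(1-10\eta+o(1))\Lambda\,.\]
Thus $\beta w(N(c))\le\Lambda$ and $w_c\le k^{-10\eta+o(1)}\le\kappa/\Lambda^3$. This gives (a).

For (b), write $m=m_Q$ and assume by symmetry that $|A|\le|B|$. The set $C$ of free columns outside $B$ has $|C|<|A|$. By~\eqref{eq:tests} for (T1), each row of $A$ has weight at least $1-\eta-o(1)$. By~\eqref{eq:tests} for (T2) and (T3),
\[w(A\times C)\le e^t|A|\big(|C|/k+\rho(1+t)\big)\le|A|\big(|C|/m+o(1)\big)\,.\]
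So $w(A\times B)\ge|A|(|B|/m-\eta-o(1))$, and (b) follows as $|B|>m/2$.
\end{proof}

As $w_c\le\kappa<1$, live weights can also be increased. Therefore
\begin{equation}\label{eq:zero}
\partial\Psi/\partial w_c=0\qquad\text{for every live cell $c$.}
\end{equation}
Also $Y_c\ge-\Lambda$, so $f_c\ge e^{-\theta\Lambda}$. With~\eqref{eq:grad} this gives
\begin{equation}\label{eq:harmonic}
\alpha_c\le\gamma_c=O(\mu_c)\qquad\text{and}\qquad\sum_{u\in N(c)}\mu_ux_u\le M\mu_c\,.
\end{equation}
The last inequality is the counterpart of the one obtained from the drop operation in~\cite{OA2}. The next lemma is the main step towards Lemma~\ref{lem:codeg}. Put $r=\log^2\Lambda$.

\begin{lemma}\label{lem:boost}
Let $v$ be live, let $A\subseteq N(v)$ be non-empty, and put $h_u=x(N(u)\cap A)$. Then some $c\in A$ satisfies $x(\{u\in N(c)\colon h_u\ge\Lambda^{-4}\})\le r$.
\end{lemma}

\begin{proof}
Suppose not. We shall contradict~\eqref{eq:local} by raising the weights on $A$ and deleting the cells with much weight from $A$ in their neighbourhoods. Since $\Gamma$ is triangle-free, $h$ vanishes on $A$.

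\smallskip
\emph{Choosing the change.} Let $W=\sum_{c\in A}\mu_cx_c>0$. By~\eqref{eq:harmonic}, $\sum_c\mu_cx_ch_c\le MW$. For real $K\ge K_0=4M\Lambda^4$, put
\[B_K=\{c\colon Kh_c\ge4M\}\qquad\text{and}\qquad J(K)=W+\sum_{c\in B_K}\mu_cx_ch_c\,.\]
Then $J$ is a non-decreasing right-continuous step function with values in $[W,(M+1)W]$. Since $\theta M$ is a constant, there is a constant $C\ge1$ with
\begin{equation}\label{eq:C}
e^y-1-y\le\frac{Cy^2}{4\theta M}\qquad\text{for }0\le y\le4\theta M\,.
\end{equation}
Let $\sigma=1/(5C)$, choose $K\ge K_0$ maximising $K^{-\sigma}J(K)$, and let $B=B_K$. Comparison with $K_0$ gives $K\le K_0(M+1)^{1/\sigma}=\Lambda^{O(1)}$. Comparison with $yK$ gives $J(yK)\le y^\sigma J(K)$ for $y\ge1$. Hence
\begin{equation}\label{eq:scale}
\sum_{c\notin B}\mu_cx_ch_c\frac{Kh_c}{4M}=\int_1^\infty\big(J(yK)-J(K)\big)\frac{dy}{y^2}\le\frac\sigma{1-\sigma}J(K)\le\frac{J(K)}{4C}\,.
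\end{equation}

Replace each $w_c$ by $(1+g_c)w_c$, where $g_c=K$ on $A$, $g_c=-1$ on $B$, and $g_c=0$ elsewhere. As $(1+K)\kappa\le1$, this is a local change of state. Put $b_c=x(N(c)\cap B)$, so that $x(N(c))$ changes by $s_c=Kh_c-b_c$. Since $B$ contains every $u$ with $h_u\ge\Lambda^{-4}$, our supposition gives $b_c>r\ge\log(1+K)+2$ for all $c\in A$.

\smallskip
\emph{The linear terms in~\eqref{eq:second}.} Let $\delta_\Phi$ be the change in $\Phi$. The quantity $w_cf_c$ is multiplied by $(1+g_c)(1+\xi_cg_c)^\theta e^{\theta s_c}$. Subtracting $\sum_cg_cw_c\,\partial\Psi/\partial w_c$, which is zero by~\eqref{eq:zero}, and using~\eqref{eq:grad}, we get $\beta\sum_\Phi\gamma_\Phi\delta_\Phi=\sum_c\mu_cx_cR_c$, where
\[R_c=(1+g_c)(1+\xi_cg_c)^\theta e^{\theta s_c}-1-g_c-\theta\xi_cg_c-\theta s_c\,.\]
We bound $R_c$ in three cases, using~\eqref{eq:C} in the last:
\begin{align*}
R_c&\le(1+K)(e^{-2\theta}-1)+\theta b_c\le-\theta K+\theta b_c&&\text{if $c\in A$,}\\
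R_c&=\theta\xi_c-\theta s_c\le\theta(1-Kh_c)+\theta b_c&&\text{if $c\in B$,}\\
R_c&\le e^{\theta Kh_c}-1-\theta Kh_c+\theta b_c\le C\theta Kh_c\frac{Kh_c}{4M}+\theta b_c&&\text{otherwise.}
\end{align*}
By~\eqref{eq:harmonic} we have $\sum_c\mu_cx_cb_c\le M\sum_{c\in B}\mu_cx_c$, and on $B$ we have $1+M-Kh_c\le-Kh_c/2$. With~\eqref{eq:scale} this yields
\begin{equation}\label{eq:gain}
\beta\sum_\Phi\gamma_\Phi\delta_\Phi\le\theta K\Big(-W-\frac{J(K)-W}2+\frac{J(K)}4\Big)\le-\frac{\theta K}4J(K)\le-W\,.
\end{equation}

\emph{The quadratic terms.} In each of the three cases, the absolute changes in $w_c$ and in $w_cf_c$ add up to at most
\[e_c=\Lambda^{O(1)}w_c\big(\mathbf 1_{c\in A}+h_c+b_c\big)\,.\]
Here we use $f_c\le1$, that $Kh_c\ge1$ on $B$, and that $\theta Kh_c=O(1)$ outside $B$. By Lemma~\ref{lem:opt}(a) we have $x(A)\le\Lambda$ and $x(B)\le K\sum_cx_ch_c\le K\Lambda^2$. It also shows that every grid $Q$ has $w(A\cap Q)\le\kappa$ and $\sum_{c\in Q}w_c(h_c+b_c)\le\kappa\,x(A\cup B)$. So $|\delta_\Phi|\le\Lambda^{O(1)}\kappa\le1/\lambda$ for every test. Moreover, by~\eqref{eq:harmonic},
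\[\sum_\Phi\gamma_\Phi|\delta_\Phi|\le\sum_c(\alpha_c+\gamma_c)e_c\le\Lambda^{O(1)}\sum_c\mu_cx_c\big(\mathbf 1_{c\in A}+h_c+b_c\big)\le\Lambda^{O(1)}(1+M+KM^2)W\,.\]
Thus $\lambda\sum_\Phi\gamma_\Phi\delta_\Phi^2\le\Lambda^{O(1)}\lambda\kappa W<W/\beta$. By~\eqref{eq:second} and~\eqref{eq:gain} the change decreases $\Psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:codeg}]
Write $e(A,B)=\sum_{c\in A}x_c\,x(N(c)\cap B)$. We first show that if $A$ lies in the neighbourhood of a live cell and $B$ is arbitrary, then
\begin{equation}\label{eq:cross}
e(A,B)\le r\,x(A)+\Lambda^{-4}x(B)\,.
\end{equation}
Remove the cells of $A$ one at a time, each time applying Lemma~\ref{lem:boost} to the remaining set $A'$ and removing the cell $c$ that it provides. The edges $cu$ for which $x(N(u)\cap A')\ge\Lambda^{-4}$ at that moment contribute at most $rx_c$ to $e(A,B)$. Fix $u\in B$. Its other edges to $A$ all end in the first remaining set $A'$ with $x(N(u)\cap A')<\Lambda^{-4}$, so they contribute at most $\Lambda^{-4}x_u$. This proves~\eqref{eq:cross}.

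Now fix a live cell $c$ and let $y_z=x(N(c)\cap N(z))$. Then $y_z\le\Lambda$ and $\sum_zx_zy_z\le\Lambda^2$. We split the sum $\sum_zx_zy_z^2$ into three ranges. The cells with $y_z\le1/\Lambda$ contribute at most $\Lambda$.

The set $C_1=\{z\colon1/\Lambda<y_z\le2r\}$ has $x(C_1)\le\Lambda^3$. By~\eqref{eq:cross} it contributes at most $2r\,e(N(c),C_1)\le2r(r\Lambda+1)$.

Finally let $C_2=\{z\colon y_z>2r\}$. For $u\in N(c)$, apply~\eqref{eq:cross} with $A=N(u)\cap C_2$ and $B=N(c)$. It gives $2r\,x(A)\le r\,x(A)+\Lambda^{-3}$, so $x(A)\le\Lambda^{-3}$. Hence $C_2$ contributes at most $\Lambda\,e(N(c),C_2)\le1/\Lambda$. The total is at most $3r^2\Lambda$.
\end{proof}

\section{Advancing the time}\label{sec:time}

We keep the notation of Section~\ref{sec:opt}. To show that $\Psi$ decreases with time, we compare the optimal state with the result of an infinitesimal step of a random selection process.

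\begin{proof}[Proof of Lemma~\ref{lem:time}]
With the state held fixed, $Z(q)$ has derivative $-\partial\Psi/\partial t$ at time $t$. So it suffices to show that $\partial\Psi/\partial t<0$.

We have $|A||B|/m\ge|A|+|B|-m$ whenever $|A|,|B|\le m$. So Lemmas~\ref{lem:opt}(b) and~\ref{lem:hall} give a non-negative vector $\pi$ which sums to $1$ on every free line and satisfies
\[\pi\le w/(1-3\eta)\le(1+4\eta)w\le x\,.\]
Let $L(z)$ be the union of the two lines through $z$. To \emph{select} a live cell $z$, add it to $I$ and set the weights on $N(z)\cup L(z)$ to zero. This is a local change; let $\Psi_z$ be the resulting value of $\Psi$. A dot will denote the derivative when the time increases at unit rate and the weights move at the rates
\[\dot w_c=w_c\big(1+\pi(N(c))\big)\,.\]
By~\eqref{eq:zero} and~\eqref{eq:local},
\begin{equation}\label{eq:generator}
\frac{\partial\Psi}{\partial t}=\dot\Psi\le\dot\Psi+\sum_z\pi_z(\Psi_z-\Psi)\,.
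\end{equation}
For each test $\Phi$, of size $a$, we shall find numbers $\delta_z$ such that selecting $z$ either removes the test or changes it by an amount not exceeding $\delta_z$, and
\begin{equation}\label{eq:drift}
\dot\Phi+\sum_z\pi_z\delta_z\le0\,,\qquad|\delta_z|\le\Lambda^{O(1)}\kappa\,,\qquad\sum_z\pi_z|\delta_z|\le\Lambda^{O(1)}a\,.
\end{equation}
We take $\delta_z=0$ when the test is removed. By~\eqref{eq:second}, the test then contributes at most $\gamma_\Phi a(-\rho+\Lambda^{O(1)}\lambda\kappa)<0$ to the right side of~\eqref{eq:generator}. As selections create no new tests, this will finish the proof.

For (T3), let $\delta_z=-e^t/(k+1)$ if $z\in Q$, and $\delta_z=0$ otherwise. Then $-\sum_z\pi_z\delta_z=e^tm_Q/(k+1)=\dot\Phi$, which is at most $2$ by~\eqref{eq:tests}. So~\eqref{eq:drift} holds.

For (T2), let $\delta_z=-e^{-t}w(S\cap N(z))$, so that $|\delta_z|\le\kappa$. Then
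\[-\sum_z\pi_z\delta_z=e^{-t}\sum_{c\in S}w_c\pi(N(c))=\dot\Phi\le3a\Lambda\,,\]
and again~\eqref{eq:drift} holds.

It remains to treat the test (T1) of a free line $\ell$. Selecting $z\in\ell$ removes it. For $z\notin\ell$ let $\delta_z$ be the exact change. Fix a live cell $c\in\ell$ and let $O_c=N(c)\cup L(c)$. Selecting $z\in O_c\setminus\ell$ sets $w_c$ to zero, and $\pi(O_c\setminus\ell)=\pi(N(c))+1-\pi_c$. Selecting $z\notin O_c$ leaves $w_c$ unchanged and lowers $Y_c$ by
\[y_{cz}=x\big(N(c)\cap N(z)\big)+x\big(N(c)\cap L(z)\big)\,.\]
Using $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we see that $c$ contributes to $\dot\Phi+\sum_z\pi_z\delta_z$ at most
\begin{equation}\label{eq:cell}
-\pi_cw_c(1-f_c)+\theta w_cf_c\Big(\dot Y_c-\sum_{z\notin O_c}\pi_zy_{cz}+\frac\theta2\sum_{z\notin O_c}\pi_zy_{cz}^2\Big)\,.
\end{equation}
The first term is non-positive since $f_c\le1$. We estimate the three terms in the bracket in turn.

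Since $1+4\eta+\dot\beta=\beta$, we have $\pi(N(c))+\dot\beta w(N(c))\le x(N(c))$. Therefore
\[\dot Y_c=\xi_c\pi(N(c))+\dot\beta w(N(c))+\beta\sum_{u\in N(c)}\dot w_u-\sqrt\Lambda\le\sum_{u\in N(c)}x_u\big(2+\pi(N(u))\big)-\sqrt\Lambda\,.\]

Next let $u\in N(c)$. We have $\pi(N(u)\cup L(u))=\pi(N(u))+2-\pi_u$. The sets $N(u)$ and $N(c)$ are disjoint because $\Gamma$ is triangle-free, and $L(u)$ and $L(c)$ lie in different grids. Each of $\pi_u$, $\pi(N(u)\cap L(c))$ and $\pi(L(u)\cap N(c))$ is at most $2\kappa$. Thus
\[\sum_{z\notin O_c}\pi_zy_{cz}=\sum_{u\in N(c)}x_u\,\pi\big((N(u)\cup L(u))\setminus O_c\big)\ge\sum_{u\in N(c)}x_u\big(2+\pi(N(u))\big)-6\kappa\Lambda\,.\]

Finally, $x(N(c)\cap L(z))\le\beta\kappa$ and $\sum_z\pi_zx(N(c)\cap L(z))\le2\Lambda$. Together with $\pi\le x$ and Lemma~\ref{lem:codeg}, this gives
\[\sum_{z\notin O_c}\pi_zy_{cz}^2\le6\Lambda\log^4\Lambda+4\beta\kappa\Lambda\,.\]
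As $\theta=O(1/\Lambda)$, the bracket in~\eqref{eq:cell} is at most $-\sqrt\Lambda+O(\log^4\Lambda)<0$. This proves the first inequality in~\eqref{eq:drift}.

For the other two, $0\le f_c\le1$ gives, for $z\notin\ell$,
\[|\delta_z|\le w\big(\ell\cap(N(z)\cup L(z))\big)+\theta\sum_{c\in\ell}w_c\,x\big(N(c)\cap(N(z)\cup L(z))\big)\,.\]
Since $\ell\cap L(z)$ has at most one cell, this is at most $2\kappa+\theta\kappa\,x(N(z)\cup L(z))$. Lines have weight at most $3e^t$, so $|\delta_z|\le\Lambda^{O(1)}\kappa$. Also, for each live cell $u$, the cells $z$ with $u\in N(z)\cup L(z)$ have $\pi$-weight at most $\Lambda+2$. Hence $\sum_z\pi_z|\delta_z|\le w(\ell)(1+\theta\Lambda)(\Lambda+2)=\Lambda^{O(1)}$, as required.
\end{proof}

\section{A sharp constant for bipartite graphs}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The negative part was proved in Section~\ref{sec:lower}. Write $d=\Delta$ and $p=(1-\eps)\frac{\log d}d$. Let $H$ be in the given family and let $\Delta(G)\le pn$. Take $k$, $s$ and a partition of $Y$ from Lemma~\ref{lem:partition}, and let $\phi\colon V(H)\to V(G)$ be a uniformly random bijection.

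For a part $P$, let $N(P)$ be the union of the neighbourhoods of its vertices. Call a cell $(y,u)$ of $P\times\phi(P)$ \emph{allowed} if $u$ has no $G$-neighbour in $\phi(N_H(y))$. Let $E_P$ be the event that the allowed cells contain no transversal. If no $E_P$ occurs, then keeping $\phi$ on $X$ and using these transversals on $Y$ gives a packing. The event $E_P$ depends on the images of $P\cup N(P)$, a set of size $o(d^2)$, and each vertex is in at most $d^2$ of these sets. By Lemma~\ref{lem:perm} it suffices to show that $\Prob(E_P)\le d^{-5}$ after conditioning on the image of any one vertex $v$. All probabilities below are conditioned in this way.

Call $x\in N(P)$ \emph{heavy} if $\phi(x)$ has more than $s$ $G$-neighbours in $\phi(P)$. Some vertex is heavy with probability at most $d^2(2pk)^s\le d^{-6}$. Say that $x$ \emph{blocks} $(y,u)$ if $x$ is not heavy, $xy\in E(H)$ and $\phi(x)u\in E(G)$. Each vertex blocks at most $s^2$ cells, and if no vertex is heavy then all unblocked cells are allowed.

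Expose $\phi$ on $P$, and fix a critical box $S$ whose shorter side has length $a$, so that $|S|\ge ak/2$. Regard $v$ as exposed, and expose the other vertices of $N(P)$ in turn. Put $q=(1+\eps/4)p$. At each step, give a cell $(y,u)\in S$ the value $0$ if an exposed vertex blocks it, and otherwise the value $(1-q)^j$, where $j$ counts the unexposed neighbours of $y$. Let $W$ be the total value. Initially
\[W\ge(ak/2-s^2)(1-q)^d\ge ad^{\eps/2}/3\,.\]

When $x$ is exposed, the values in the rows $y\in N_H(x)$ are first divided by $1-q$. Let their sum then be $b$, so that $W$ has risen by $qb$. Blocking next removes an amount $D\in[0,s^2]$. Only $o(n)$ images have been used, so the conditional expectation of $D$ is at most $(1+o(1))pb$. Hence the conditional expectation of $e^{D/s^3}$ is at most $1+(1+o(1))pb/s^3\le e^{qb/s^3}$, and $e^{-W/s^3}$ is a supermartingale.

At the end, $W$ counts the unblocked cells of $S$. So all cells of $S$ are blocked with probability at most $\exp(-ad^{\eps/2}/(3s^3))$. Summed over all critical boxes, this is at most $d^{-6}$. By Lemma~\ref{lem:hall}, $\Prob(E_P)\le2d^{-6}\le d^{-5}$.
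\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorems~\ref{thm:upper} and~\ref{thm:lower} place the packing constants for bipartite and for triangle-free graphs in the interval $[1,2]$. We do not know either value, nor whether the two agree. For triangle-free graphs, any value above $1$ would improve Shearer's bound on $R(3,k)$. The bipartite case may be more accessible: does Theorem~\ref{thm:upper} hold with a constant greater than $1$ when the first graph is bipartite? Theorem~\ref{thm:sharp} shows that a proof would have to make essential use of the degree bound in both classes.

\end{document}
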